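# A short proof of the Terenzi–Vershynin theorem on strong Markushevich bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vershynin, simplifying work of Terenzi, proved that every complete norming biorthogonal system admits a block partition all of whose flattened perturbations are strong. We give a shorter proof, using only the Hahn–Banach theorem and finite-dimensional compactness. Terenzi's two representation lemmas are not needed. The theorem follows from one estimate on finite sums, which also gives a quantitative form of strongness under a weaker hypothesis. We also give a short proof of Vershynin's companion theorem on uniformly minimal perturbations, and extend it to every separable infinite-dimensional Banach space.

## 1. Introduction

Let $X$ be a real or complex Banach space, and let $(x_n,x_n^*)_{n\ge1}\subset X\times X^*$ be a biorthogonal system, so that $x_n^*(x_m)=\delta_{nm}$. The system is *complete* if $\operatorname{span}(x_n)$ is dense in $X$. It is *$c$-norming*, where $0<c\le1$, if
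$$\sup\{|f(x)| : f\in\operatorname{span}(x_n^*),\ \|f\|\le1\}\ \ge\ c\|x\|\qquad(x\in X),$$
and *norming* if this holds for some $c$. It is *strong*, or a *strong Markushevich basis*, if
$$x\in\overline{\operatorname{span}}\,\{x_n^*(x)x_n:n\ge1\}\qquad(x\in X).$$

All intervals below are intervals of integers. A partition $(A(j))_{j\ge1}$ of $\mathbb N$ into finite sets, called *cells*, is a *block partition* if the cells can be collected into consecutive finite groups whose unions are consecutive intervals.

Suppose a *leader* $n(j)\in A(j)$ is chosen in each cell. Following [V, Definition 3.1], a biorthogonal system $(z_n,z_n^*)$ is a *flattened perturbation* of $(x_n,x_n^*)$ if there are $\varepsilon_j>0$ with $\sum_j\varepsilon_j<\infty$ such that, for every $j$,

- **(F1)** $\operatorname{span}(z_n)_{n\in A(j)}=\operatorname{span}(x_n)_{n\in A(j)}$ and $\operatorname{span}(z_n^*)_{n\in A(j)}=\operatorname{span}(x_n^*)_{n\in A(j)}$;
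- **(F2)** $\|z_n^*-x_{n(j)}^*\|\le\varepsilon_j/\|x_{n(j)}\|$ for all $n\in A(j)$.

**Theorem 1** (Vershynin [V, Theorem 3.2]). *For every complete norming biorthogonal system there are a block partition and a choice of leaders such that every flattened perturbation is a strong, complete, norming biorthogonal system.*

### Previous work

Terenzi [T1, T2] proved that every complete norming system has a strong block perturbation. This settled the long-standing question of whether every separable Banach space has a strong Markushevich basis. Vershynin simplified and generalized the construction to obtain Theorem 1. See [HMVZ, Chapter 1] and [HR] for background.

Vershynin's proof is the simplest earlier one that I know. It rests on two lemmas of Terenzi, reproved as [V, Lemmas 3.3 and 3.4]. The first constructs "representing indices", along which every vector is a limit of partial sums plus correction terms. The second expands a vector in a series with brackets, provided a certain subseries converges. The proof then separates two kinds of asymptotic behaviour of the coefficients of $x$, and approximates $x$ differently in each case.

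### What is new

We use neither lemma. We construct no correction terms or series expansions, and we do not examine the asymptotic behaviour of the coefficients. Instead we prove the following estimate, one block at a time.

**Theorem 2.** *Let $(x_n,x_n^*)$ be complete and $c$-norming, and let $C>1/c$. There are a block partition with leaders and integers $0=N_0<N_1<\cdots$, each $(N_m,N_{m+1}]$ being a union of cells, with the following property.*

*Let $(z_n,z_n^*)$ be a biorthogonal system satisfying* (F1) *and* (F2) *with arbitrary $\varepsilon_j>0$. Let $\sigma_m$ be the sum of the $\varepsilon_j$ over the cells in $(N_m,N_{m+1}]$. Then for all $x\in X$ and $m\ge0$,*
$$\operatorname{dist}\big(x,\operatorname{span}\{z_n^*(x)z_n:n\le N_{m+1}\}\big)\le(1+C)(1+\sigma_m)\operatorname{dist}\big(x,\operatorname{span}\{x_n:n\le N_m\}\big).\tag{1}$$

**Theorem 2 implies Theorem 1.** By (F1) the two systems have the same linear spans, so $(z_n,z_n^*)$ is complete and norming. Since $\sigma_m\le\sum_j\varepsilon_j<\infty$, the right side of (1) tends to $0$ by completeness. Hence $(z_n,z_n^*)$ is strong. ∎

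The same deduction shows that $\sum_j\varepsilon_j<\infty$ can be weakened to $\liminf_m\sigma_m<\infty$.

Two ideas are taken from [V]: the shape of the cells, and the observation that a vanishing coefficient $z_n^*(x)$ makes the leader's coefficient small. The compactness argument in Lemma 3 is Mazur's classical one for basic sequences, and it also appears in [V]. The simplification comes from testing strongness against an annihilating functional and applying that one argument in both $X$ and $X^*$. The two cases of [V] then reduce to the choice of one index in a single computation.

## 2. Proof of Theorem 2

For finite $A\subset\mathbb N$ put $P_Ax=\sum_{n\in A}x_n^*(x)x_n$. Write $P_a=P_{[1,a]}$, with $P_0=0$. Call a nonempty interval $I=(a,b]$ *long* if
$$\|P_ay\|\le C\|y-P_Iy\|\qquad(y\in X),\tag{2}$$
$$\|P_a^*g\|\le C\|g-P_I^*g\|\qquad(g\in X^*).\tag{3}$$

**Lemma 3.** *For each $a\ge0$, the interval $(a,b]$ is long for all sufficiently large $b$.*

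*Proof.* We may assume $a\ge1$. The open sets $\{v:C|f(v)|>1\}$, where $f\in\operatorname{span}(x_n^*)$ and $\|f\|\le1$, cover the compact unit sphere of $P_aX$. So there is a finite set $F$ of such functionals with
$$\|v\|\le C\max_{f\in F}|f(v)|\qquad(v\in P_aX).$$
For large $b$, every $f\in F$ satisfies $f=f\circ P_b$, that is, $f(P_ay)=f(y-P_Iy)$ for all $y$. This gives (2).

Only the norming property was used. The system $(x_n^*,x_n)$ in $X^*$ is $1$-norming, because $\operatorname{span}(x_n)$ is dense in $X$. Since $C>1$, the same argument applied to this system gives (3). ∎

### The partition

Suppose $[1,N_m]$ has been divided into cells, starting from $N_0=0$. Choose a long interval $H$ beginning at $N_m+1$. Immediately after it, choose $|H|$ consecutive long intervals, and label them $T_i$ $(i\in H)$ in increasing order. Let $N_{m+1}$ be the right endpoint of the last one. The new cells are
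$$A_i=\{i\}\cup T_i,\quad\text{with leader } i\qquad(i\in H).$$
They partition $(N_m,N_{m+1}]$. Repeating this step and listing the cells in the order of their leaders gives a block partition.

We index the numbers $\varepsilon$ by leaders too, so that $\sigma:=\sigma_m=\sum_{i\in H}\varepsilon_i$.

### The estimate

Fix $m\ge0$, $x\in X$ and $u\in P_{N_m}X$, and put $y=x-u$. Let $g\in X^*$ satisfy $\|g\|\le1$ and
$$z_n^*(x)\,g(z_n)=0\qquad(n\le N_{m+1}).\tag{4}$$
By the Hahn–Banach theorem, it suffices to prove that $|g(x)|\le(1+C)(1+\sigma)\|y\|$. Note that $x_n^*(u)=z_n^*(u)=0$ for $n>N_m$, by (F1).

**Step 1.** *For each $i\in H$,*
$$g\ \text{vanishes on }P_{A_i}X\qquad\text{or}\qquad\|x_i^*(y)x_i\|\le\varepsilon_i\|y\|.\tag{5}$$

If the first alternative fails, then $g(z_n)\ne0$ for some $n\in A_i$. By (4), $z_n^*(y)=z_n^*(x)=0$. Hence $x_i^*(y)=(x_i^*-z_n^*)(y)$, and (F2) gives the second alternative.

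**Step 2.** *One of the intervals $H$, $T_i$ $(i\in H)$, say $(a,b]$, satisfies*
$$|g(P_ay)|\le C(1+\sigma)\|y\|.$$

If the first alternative in (5) holds for some $i$, then $P_{T_i}^*g=0$. Take $T_i$ and apply (3). Otherwise $\|P_Hy\|\le\sigma\|y\|$. Take $H$ and apply (2).

**Step 3.** *For this $a$,*
$$|g(P_ax)|\le\sigma\|y\|.$$

The interval $[1,a]$ is a disjoint union of whole cells and some leftover leaders $i\in H$. For a whole cell $A$ we have $P_A=\sum_{n\in A}z_n^*(\cdot)z_n$, because by (F1) these two projections have the same range and kernel. So $g(P_Ax)=0$ by (4). A leftover leader contributes $x_i^*(x)g(x_i)=x_i^*(y)g(x_i)$, which has modulus at most $\varepsilon_i\|y\|$ under either alternative in (5). Summing gives the claim.

Finally, $a\ge N_m$, so $P_au=u$ and $x=y+P_ax-P_ay$. Therefore
$$|g(x)|\le\|y\|+\sigma\|y\|+C(1+\sigma)\|y\|=(1+C)(1+\sigma)\|y\|.$$
This proves Theorem 2, and with it Theorem 1. ∎

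## 3. Existence of strong Markushevich bases

Flattened perturbations exist for any prescribed $\varepsilon_i>0$. On the cell $\{i\}\cup T_i$ put
$$z_i=x_i-\delta_i^{-1}\sum_{n\in T_i}x_n,\qquad z_i^*=x_i^*,$$
$$z_n=\delta_i^{-1}x_n,\qquad z_n^*=x_i^*+\delta_ix_n^*\qquad(n\in T_i).$$
This system is biorthogonal and satisfies (F1). It satisfies (F2) when $\delta_i>0$ is small enough.

By Markushevich's classical Gram–Schmidt construction, every separable infinite-dimensional Banach space has a complete $1$-norming biorthogonal system (see [HR, Theorem 2.5 and the paragraph following it]). Apply Theorem 2 to it, with $C$ close to $1$ and $\sum\varepsilon_i$ small. This gives a quantitative form of Terenzi's existence theorem.

**Corollary 4.** *Let $X$ be separable and infinite-dimensional, and let $\eta>0$. There are a strong $1$-norming Markushevich basis $(z_n,z_n^*)$ and integers $N_1<N_2<\cdots$ such that, for all $x\in X$ and all $m$,*
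$$\operatorname{dist}\big(x,\operatorname{span}\{z_n^*(x)z_n:n\le N_{m+1}\}\big)\le(2+\eta)\operatorname{dist}\big(x,\operatorname{span}\{z_n:n\le N_m\}\big).$$

## 4. The companion theorem on uniform minimality

This section is independent of Section 2. Call a biorthogonal system $(z_n,z_n^*)_{n\ge1}$ *uniformly minimal* if $\sup_n\|z_n\|\|z_n^*\|<\infty$. It is *spanned* by $(x_n,x_n^*)$ if for every $m$ there is $q$ with
$$z_1,\dots,z_m\in\operatorname{span}(x_n)_{n\le q},\qquad z_1^*,\dots,z_m^*\in\operatorname{span}(x_n^*)_{n\le q}.$$
Let $q(m)$ be the least such $q$. By linear independence, $q(m)\ge m$.

**Theorem 5.** *Let $X$ be a separable infinite-dimensional Banach space, and let $(\lambda_m)$ be a sequence of positive numbers. There is a complete $1$-norming biorthogonal system in $X$ such that every uniformly minimal system spanned by it satisfies $q(m)/\lambda_m\to\infty$.*

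For $X=\ell_2$ this is [V, Theorem 4.2], and Vershynin remarks that his proof extends to reflexive spaces with an unconditional basis. That proof uses an auxiliary isomorphism, weak convergence, roughly biorthogonal systems and a specially constructed permutation. We keep his idea of combining a rearrangement with a packing bound, but apply it to explicit two-dimensional blocks.

*Proof.* Take a complete $1$-norming system in $X$. In $\ell_2$, an orthonormal basis will do. Split it into two infinite families $(u_k,u_k^*)$ and $(v_k,v_k^*)$, and rescale so that $\|u_k^*\|\|v_k\|\le2^{-k}$. The pairs
$$(u_k,\ u_k^*-v_k^*),\qquad(u_k+v_k,\ v_k^*)\qquad(k\ge1)$$
form a biorthogonal system with the same linear spans, so it is complete and $1$-norming. We shall enumerate it so that the pairs of the second kind come very late.

The operator $R_kz=\sum_{i\le k}\big(u_i^*(z)u_i+v_i^*(z)v_i\big)$ has finite rank. Hence there is an integer $s_k\ge1$ such that, among any more than $s_k$ unit vectors, some two have images under $R_k$ at distance at most $2^{-k}$. Choose positive integers $t_k$ with
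$$t_k\ge k\max_{m\le s_k}\lambda_m,\qquad t_{k+1}\ge t_k+2.$$
Put $(u_k+v_k,v_k^*)$ in position $t_k$, and fill the infinitely many remaining positions with the pairs of the first kind. This defines $(x_n,x_n^*)$.

Let $(z_n,z_n^*)$ be a uniformly minimal system spanned by it, normalized so that $\|z_n\|=1$ and $\|z_n^*\|\le M$. For large $m$ define $k=k(m)$ by $t_k\le q(m)<t_{k+1}$. Then $k(m)\to\infty$.

Suppose $m>s_k$. Choose distinct $n,l\le m$ such that $z=z_n-z_l$ satisfies $\|R_kz\|\le2^{-k}$. No pair $(u_i+v_i,v_i^*)$ with $i>k$ occurs in the first $q(m)$ positions. Therefore
$$z=R_kz+\sum_{i>k}u_i^*(z)u_i,\qquad z_n^*(u_i+v_i)=0\quad(i>k),$$
where the sum is finite. It follows that
$$1=|z_n^*(z)|=\Big|z_n^*(R_kz)-\sum_{i>k}u_i^*(z)\,z_n^*(v_i)\Big|\le M2^{-k}+2M\sum_{i>k}2^{-i}=3M2^{-k}.$$
This is impossible for large $k$. So for all large $m$ we have $m\le s_k$, and hence $q(m)\ge t_k\ge k(m)\lambda_m$. ∎

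Block and pile perturbations in the sense of [V] satisfy $q(m)=m$ for infinitely many $m$. Taking $\lambda_m=m$, we conclude that every separable infinite-dimensional Banach space has a complete $1$-norming biorthogonal system with no uniformly minimal block or pile perturbation.
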